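\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,parskip,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lap}{\mathsf{Laplace}}
\newcommand{\Noise}{\mathsf{Noise}}
\newcommand{\hr}{\hat r}
\newcommand{\reff}{r^{(0.9)}}
\DeclareMathOperator{\sign}{sign}

\title{Private Geometric Median with Optimal Sample Complexity\\ in Nearly-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
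The geometric median of $n$ points in $\R^d$ minimizes the average Euclidean distance to the points. The algorithm of \cite{KLTY25} finds a $(1+\alpha)$-approximate geometric median under $(\eps,\delta)$-differential privacy from $n\gtrsim \frac{\sqrt d}{\alpha\eps}$ samples, in time $\widetilde O(nd+\frac d{\alpha^2})$. We improve both bounds. Our algorithm uses $n\gtrsim \frac{\sqrt d}{\sqrt\alpha\,\eps}+\frac1{\alpha\eps}$ samples and runs in time $\widetilde O(nd)$, which answers a question of \cite{KLTY25}. It also handles pure differential privacy in the same running time; the previous algorithm for that setting \cite{HSU24} took exponential time. We prove a matching lower bound, which determines the sample complexity up to a universal constant factor for all polynomially small $\delta$, including $\delta=0$. The algorithm privately finds a family of parallel slices on which the objective is strongly convex, and then searches over the slices.
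\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{geometric median} of a dataset $\D=\{x_i\}_{i\in[n]}\subset\R^d$ is a point
\begin{equation}\label{eq:gm}
x_\star\in\arg\min_{x\in\R^d}f_\D(x),\qquad\text{where } f_\D(x):=\frac1n\sum_{i\in[n]}\norm{x-x_i}.
\end{equation}
It is a standard robust estimate of location: it stays near any ball that holds a clear majority of the data, wherever the other points lie. We call $\hat x$ a \emph{$(1+\alpha)$-approximation} if $f_\D(\hat x)\le(1+\alpha)f_\D(x_\star)$. This paper asks how many samples, and how much time, are needed to find one under $(\eps,\delta)$-differential privacy (DP, Definition~\ref{def:dp}).

If the data lie in a known ball of radius $R$, general methods for private convex optimization have error proportional to $R$ \cite{BST14}. This can be far larger than $f_\D(x_\star)$. A multiplicative guarantee follows if the error scales instead with the \emph{effective radius} $\reff$, the radius of the smallest ball around $x_\star$ that contains $90\%$ of the data. Haghifam, Steinke and Ullman \cite{HSU24} gave the first such algorithms. Given a crude lower bound $r\le\reff$, they use $n\gtrsim\frac{\sqrt d}{\alpha\eps}$ samples and time at least quadratic in $n$.\footnote{In the abstract and introduction, $\gtrsim$, $\widetilde O$ and $\widetilde\Omega$ suppress polylogarithmic factors in the problem parameters. The notation $O,\Omega,\Theta$ always hides only universal constants.} For pure DP ($\delta=0$) they gave an exponential-time algorithm that uses about $\frac{d\log(R/r)}{\alpha\eps}$ samples. Kumar, Liu, Tian and Yang \cite{KLTY25} then reduced the running time under approximate DP to $\widetilde O(nd+\frac d{\alpha^2})$, again with $n\gtrsim\frac{\sqrt d}{\alpha\eps}$. They asked whether the term $\frac d{\alpha^2}$ can be removed, as it can without privacy \cite{CLM16}.

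The sample complexity was also open. The bound $\frac{\sqrt d}{\alpha\eps}$ is described as optimal in \cite{KLTY25}, but the lower bound of \cite{HSU24} is $\widetilde\Omega(\frac{\sqrt d}\eps)$ and does not grow as $\alpha\to0$ (see Appendix~\ref{app:compare}).

\subsection{Our results}

We remove the term $\frac d{\alpha^2}$ and reduce the number of samples by a factor of order $\min\{\sqrt d,\alpha^{-1/2}\}$. To treat pure and approximate DP together, we write throughout
\begin{equation}\label{eq:params}
\Gamma_\delta:=\sqrt{d\cdot\min\Big\{d,\log\frac e\delta\Big\}},\qquad L:=\Big\lceil\log_2\frac{2R}r\Big\rceil,
\end{equation}
with the convention $\log\frac10=\infty$, so that $\Gamma_0=d$.

\begin{theorem}[informal, see Theorem~\ref{thm:main}]\label{thm:intro-upper}
Let $\D$ lie in the ball of radius $R$ about the origin, and let $0<r\le\min\{R,\reff\}$. There is an $(\eps,\delta)$-DP algorithm that returns a $(1+\alpha)$-approximation with probability $\ge1-\beta$, provided $n$ is at least a constant times
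\begin{equation}\label{eq:rate}
\frac1\eps\left(\frac{\Gamma_\delta}{\sqrt\alpha}+\frac{\log(1/\beta)}\alpha+\min\Big\{dL,\ \log\frac L\delta\Big\}\right).
\end{equation}
Its running time is $O(nd\log\frac R{r\alpha\beta})$.
\end{theorem}

\begin{theorem}[informal, see Theorem~\ref{thm:lower}]
Let $\alpha$, $\beta$ and $\frac rR$ be at most small universal constants, and let $0\le\delta\le\min\{\beta,(\frac\eps{20d})^2,\frac1L\}$. Every $(\eps,\delta)$-DP algorithm with the accuracy guarantee of Theorem~\ref{thm:intro-upper} needs $n$ to be at least a constant times \eqref{eq:rate}, whatever its running time.
\end{theorem}

For example, at a small constant $\beta$ the sample complexity in this range is
\[
\Theta\left(\frac{\sqrt{d\log(1/\delta)}}{\sqrt\alpha\,\eps}+\frac1{\alpha\eps}\right)\ \text{ if }\delta\ge e^{-d},
\qquad
\Theta\left(\frac d{\sqrt\alpha\,\eps}+\frac1{\alpha\eps}+\frac{d\log(R/r)}\eps\right)\ \text{ if }\delta=0.
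\]
As in prior work, the upper bound really gives additive error $O(\alpha\max\{r,\reff\})$ on every dataset. Our contribution is theoretical. The constants are large, and we do not report experiments.

\subsection{Our techniques}

The two dependences on $\alpha$ in \eqref{eq:rate} have a geometric explanation. The function $\norm{\cdot-x_i}$ is curved in every direction except the one pointing at $x_i$. Hence $f_\D$ has at most one flat direction at each point, a fact that underlies the non-private algorithm of \cite{CLM16}. Private strongly convex optimization in $d$ dimensions has error about $(\frac{\Gamma_\delta}{n\eps})^2$, and private convex optimization in one dimension has error about $\frac1{n\eps}$. We show that one need only pay the sum of the two.

\paragraph{Warm start.} Like \cite{HSU24,KLTY25}, we first find a ball of radius $O(\reff)$ that holds most of the data. We need a version with no extra logarithmic factors that also covers $\delta=0$. We iterate clipped means over shrinking balls, as in CoinPress \cite{BDKU20}. Under approximate DP it suffices to add noise once, at the end, because the iteration is a contraction. Under pure DP we add noise at every step, and correct mistakes by backtracking as in noisy binary search \cite{FRPU94}.

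\paragraph{Finding strongly convex slices.} The flat direction depends on the data and on the point. We show that one can privately choose a single direction $v$ such that, near the median, $f_\D$ is strongly convex on \emph{every} slice orthogonal to $v$. We first shrink the ball until the points inside it are spread out at its own scale. If the spread-out points are not close to a line, any $v$ works. If they are, then orienting them by a random hyperplane and averaging recovers the line up to a constant angle, which is enough.

\paragraph{Boosting.} On one slice, stochastic gradient descent (SGD) reaches error $\alpha$ in about $\frac1\alpha$ steps instead of $\frac1{\alpha^2}$. We make it private using the stability lemma of \cite{KLTY25} and the localization method of \cite{FKT20}. It remains to minimize the convex function that maps a slice to its optimal value. We use a noisy one-dimensional search in which every round halves the \emph{error} with a constant number of evaluations. The costs of the rounds then form geometric series, so no logarithmic factor is lost. All steps are private whether or not the slices are strongly convex.

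\paragraph{Lower bound.} We use public points to build a quadratic well, and add $\Theta(\sqrt\alpha\,n)$ private points. These move the median by about $\sqrt\alpha$ times their mean, so a $(1+\alpha)$-approximation estimates that mean to constant accuracy. A fingerprinting argument then applies.

\subsection{Related work}

\paragraph{The geometric median.} The interior point method of \cite{CLM16} computes the flat direction of a Hessian and runs a line search on a partial minimum of the objective. Our boosting step follows this outline, but uses one coarse, privately chosen direction throughout. Minsker and Strawn \cite{MS23} prove quadratic growth of $f_\D$ in terms of the sum of all but the top eigenvalue of the data covariance. Lemma~\ref{lem:curv} is a directional form of this phenomenon. Uniform subsampling needs $\Omega(\alpha^{-2})$ points for a $(1+\alpha)$-approximation (see \cite{CKP26}), which explains why we combine SGD with a few full passes over the data.

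\paragraph{Private optimization and estimation.} Optimal rates for general convex and strongly convex losses are given in \cite{BST14,FKT20}. Our slice solver combines localization with restarts \cite{HK14}, as is done in \cite{FKT20,ALD21}. Our search over slices is in the spirit of noisy bisection methods for convex functions \cite{AFH11}. Iterating clipped means is gradient descent on a Huber loss, whose low sensitivity on concentrated data is exploited in \cite{ZLS24}. Our lower bounds use packing \cite{HT10}, fingerprinting \cite{BUV14,DSS15}, padding \cite{BST14}, and the replication argument of \cite{SU16}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and probability basics}

We write $\B(c,s)$ for the closed Euclidean ball with center $c$ and radius $s$, and $\B(s):=\B(0,s)$. Projection onto a closed convex set $\K$ is denoted $\Pi_\K$. Both $\Pi_\K$ and $I-\Pi_\K$ are $1$-Lipschitz. For a unit vector $y$ we set $P_y:=I-yy^\top$. We interpret $0/\norm0$ as the first basis vector $e_1$, so $\frac{z-x}{\norm{z-x}}$ is always a unit subgradient of $\norm{\cdot-x}$ at $z$. Data points are counted with multiplicity.

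Throughout, $\alpha,\eps\in(0,1]$, $\delta\in[0,\frac12]$ and $0<r\le R$. The confidence parameter $\ell\ge1$ corresponds to failure probability $e^{-\ell}$. The letter $C$ denotes a sufficiently large universal constant, which may differ between statements. Running times count real arithmetic operations and draws from standard one-dimensional distributions.

\begin{fact}[see \cite{McD89}]\label{fact:azuma}
A sum of $m$ martingale differences, each at most $b$ in absolute value, exceeds $t>0$ with probability at most $\exp(-\frac{t^2}{2mb^2})$. If a function $h$ of a uniform permutation of $[n]$ changes by at most $b$ when two values are swapped, then $\Pr[|h-\E h|>t]\le2\exp(-\frac{t^2}{2nb^2})$.
\end{fact}

\subsection{Differential privacy}

Two datasets of size $n$ are \emph{neighbors} if they differ in one entry. The \emph{sensitivity} of a function is its largest change, in Euclidean norm, between neighbors.

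\begin{definition}\label{def:dp}
Random variables $X,X'$ are \emph{$(\eps,\delta)$-close} if $\Pr[X\in\ev]\le e^\eps\Pr[X'\in\ev]+\delta$ for every event $\ev$, and vice versa. An algorithm $\A$ is \emph{$(\eps,\delta)$-DP} if $\A(\D)$ and $\A(\D')$ are $(\eps,\delta)$-close for all neighbors $\D,\D'$.
\end{definition}

Privacy parameters add under adaptive composition \cite{DR14}. Iterating the definition gives \emph{group privacy}: if $\D,\D'$ differ in at most $k$ entries, then
\begin{equation}\label{eq:group}
\Pr[\A(\D)\in\ev]\le e^{k\eps}\big(\Pr[\A(\D')\in\ev]+\min\{k,\eps^{-1}\}\,\delta\big).
\end{equation}

\begin{fact}[\cite{DR14}, Sections 3.3 and 3.4]\label{fact:mech}
Adding $\Lap(\frac\Delta\eps)$ noise to a scalar of sensitivity $\Delta$ is $(\eps,0)$-DP, and the noise is at most $\frac{\Delta\ell}\eps$ in absolute value with probability $1-e^{-\ell}$. Given $k$ scores of sensitivity $\Delta$, the exponential mechanism is $(\eps,0)$-DP, and with probability $\ge1-e^{-\ell}$ it selects a score within $\frac{2\Delta}\eps(\ell+\log k)$ of the largest.
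\end{fact}

The next lemma combines the two standard mechanisms for vectors.

\begin{lemma}\label{lem:noise}
There is a distribution $\Noise(\eps,\delta,\ell)$ on $\R^d$, which can be sampled in $O(d)$ time, such that a sample $\xi$ has the following properties. If $\norm{a-a'}\le\Delta$, then $a+\Delta\xi$ and $a'+\Delta\xi$ are $(\eps,\delta)$-close. Also, $\norm\xi=O(\frac{\Gamma_\delta+\ell}\eps)$ with probability $\ge1-e^{-\ell}$.
\end{lemma}
\begin{proof}
If $\max\{\ell,\log\frac e\delta\}\ge d$, use the density proportional to $e^{-\eps\norm\xi}$. This gives $(\eps,0)$-closeness by the triangle inequality. Here $\eps\norm\xi$ is a sum of $d$ independent standard exponentials, so $\E e^{\eps\norm\xi/2}=2^d$. Hence $\eps\norm\xi\le2(d+\ell)=O(\Gamma_\delta+\ell)$ with probability $\ge1-e^{-\ell}$.

Otherwise use $\mathcal N(0,\sigma^2I)$ with $\sigma=\frac2\eps\sqrt{\log(e/\delta)}$. Closeness is Theorem A.1 of \cite{DR14}. By Gaussian concentration, $\norm\xi\le\sigma(\sqrt d+\sqrt{2\ell})\le6\Gamma_\delta/\eps$ with probability $\ge1-e^{-\ell}$.
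\end{proof}

We also need privacy under sampling with replacement. The following is a variant of a lemma in \cite{BNSV15}.

\begin{lemma}\label{lem:resample}
Let $n\ge2$, let $\A$ be $(\eps,\delta)$-DP on datasets of size $n$, and let $S(\D)$ consist of $n$ independent uniform draws from $\D$. For neighbors $\D,\D'$ and every event $\ev$,
\[\Pr[\A(S(\D))\in\ev]\le e^{3\eps}\big(\Pr[\A(S(\D'))\in\ev]+2\delta\big).\]
\end{lemma}
\begin{proof}
Call the two probabilities $p$ and $p'$. Let $k\sim\mathrm{Binomial}(n,\frac1n)$ count the draws of the differing index, and let $p_k,p'_k$ be the probabilities conditioned on $k$. Then $p_0=p'_0$. Redrawing those $k$ indices uniformly from the other $n-1$ produces the law conditioned on $k=0$. So \eqref{eq:group} gives $p_k\le e^{k\eps}(p_0+k\delta)$ and $p'_k\ge e^{-k\eps}p_0-k\delta$. We have
\[\E e^{k\eps}\le\exp(e^\eps-1)\le e^{2\eps},\qquad \E[ke^{k\eps}]=e^\eps\Big(1+\frac{e^\eps-1}n\Big)^{n-1}\le e^{3\eps},\qquad \E e^{-k\eps}\ge e^{-\eps}.\]
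Thus $p\le e^{2\eps}p_0+e^{3\eps}\delta$ and $p_0\le e^\eps(p'+\delta)$, which give the claim.
\end{proof}

\subsection{Geometric median}

Fix $\D\subset\B(R)$ and any minimizer $x_\star$ in \eqref{eq:gm}. We write $f:=f_\D$ and $f_\star:=f(x_\star)$. The function $f$ is convex and $1$-Lipschitz. The first lemma is standard \cite{CLM16,KLTY25}.

\begin{lemma}\label{lem:robust}
We have $\reff\le10f_\star$. If $\B(c,s)$ contains at least $\frac23n$ data points, then $\norm{x_\star-c}\le4s$.
\end{lemma}
\begin{proof}
At least $\frac n{10}$ points have distance at least $\reff$ from $x_\star$, which gives the first claim. If $t:=\norm{x-c}>4s$, then $f(x)-f(c)\ge\frac23(t-2s)-\frac13t>0$, so $x$ is not a minimizer.
\end{proof}

\begin{lemma}\label{lem:curv}
Let $S\subseteq[n]$ be nonempty and let $\mu$ be the mean of $\{x_i\}_{i\in S}$. Consider a segment with unit direction $y$, all of whose points are within distance $b$ of every $x_i$ with $i\in S$. On this segment, $f$ is strongly convex with modulus $\frac1{nb^3}\sum_{i\in S}\norm{P_y(x_i-\mu)}^2$.
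\end{lemma}
\begin{proof}
Write the segment as $z+ty$, and let $h_i:=\norm{P_y(x_i-z)}$. Then $\norm{z+ty-x_i}=\sqrt{(t-t_i)^2+h_i^2}$ for some $t_i$. If $i\in S$ and $h_i>0$, its second derivative is $h_i^2/\norm{z+ty-x_i}^3\ge h_i^2/b^3$. All other terms of $f$ are convex. Finally $\sum_{i\in S}h_i^2\ge\sum_{i\in S}\norm{P_y(x_i-\mu)}^2$, because the mean minimizes the sum of squared distances.
\end{proof}

\section{Constant-Factor Approximation}\label{sec:warm}

In this section we privately find a ball of radius $O(\max\{r,\reff\})$ that contains $\frac34$ of the data. Section~\ref{ssec:radius} chooses the radius and Section~\ref{ssec:center} chooses the center.

\subsection{Radius estimation}\label{ssec:radius}

Call $\hr$ a \emph{cluster radius} of $\D$ if some ball of radius $\hr$ centered at a data point contains at least $0.76n$ data points. Following \cite{HSU24,KLTY25}, we find one by counting close pairs.

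\begin{lemma}\label{lem:radius}
There is an $(\eps,0)$-DP algorithm that runs in time $O(nd+nL)$ and outputs $\hr\ge r$ with the following property. If $n\ge\frac C\eps(\ell+\log L)$, then with probability $\ge1-e^{-\ell}$, $\hr$ is a cluster radius and $\hr\le\max\{r,4\reff\}$.
\end{lemma}
\begin{proof}
Draw a uniform permutation $\pi$ of $[n]$. For $0\le j\le L$, let $q_j$ be the fraction of $i\in[n]$ with $\norm{x_i-x_{\pi(i)}}\le2^jr$, and set $q_{-1}:=0$. Select $j$ by the exponential mechanism with scores $\min\{q_j-0.78,\ 0.78-q_{j-1}\}$, and output $\hr:=2^jr$. For each fixed $\pi$ the scores have sensitivity $\frac2n$, which proves privacy.

Since $q_L=1$, there is a first $j$ with $q_j\ge0.78$, and its score is nonnegative. By Facts~\ref{fact:azuma} and~\ref{fact:mech}, with probability $\ge1-e^{-\ell}$ the selected score is at least $-0.01$ and every $q_j$ is within $0.01$ of $\E q_j$. The selected $j$ then has $\E q_j\ge0.76$ and $\E q_{j-1}\le0.8$. Now $\E q_j$ is the fraction of all $n^2$ ordered pairs at distance at most $2^jr$. By averaging, $\hr$ is a cluster radius. At least a $0.81$ fraction of pairs have distance at most $2\reff$, so either $j=0$ or $2^{j-1}r<2\reff$.
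\end{proof}

\subsection{Centerpoint estimation}\label{ssec:center}

Given $\hr\ge r$, define the clipped mean and a sequence of radii by
\[
M_\D(c,\rho):=\frac1n\sum_{i\in[n]}\Pi_{\B(c,\rho)}(x_i),\qquad H:=3L,\qquad \rho_h:=100\hr\cdot(4/3)^{\max\{H-h,0\}}\quad(h\ge0).
\]
For fixed $(c,\rho)$, the clipped mean has sensitivity at most $\frac{2\rho}n$. When $\hr$ is a cluster radius, we let $\B_\star=\B(c_\star,\hr)$ be a ball that witnesses this. Since $\rho_0\ge100\hr\,2^L\ge R+\hr$, we have $\B_\star\subseteq\B(\rho_0)$.

\begin{lemma}\label{lem:contract}
Suppose a ball $\B_\star=\B(c_\star,\hr)$ contains at least $\frac34n$ points of $\D$, and $\B_\star\subseteq\B(c,\rho)$. Then $\norm{M_\D(c,\rho)-c_\star}\le\hr+\frac\rho2$. If also $\B_\star\subseteq\B(c',\rho)$, then $\norm{M_\D(c,\rho)-M_\D(c',\rho)}\le\frac14\norm{c-c'}$.
\end{lemma}
\begin{proof}
The projections fix the points of $\B_\star$. Each of the at most $\frac n4$ other points is projected to within $2\rho$ of $c_\star$, which gives the first claim. For the second, note that $\Pi_{\B(c,\rho)}(x)=x-(I-\Pi_{\B(\rho)})(x-c)$ is $1$-Lipschitz in $c$.
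\end{proof}

Our procedure for approximate DP, called $\mathsf{StableCenter}$, sets $c_0:=0$ and $c_{h+1}:=M_\D(c_h,\rho_h)$ for $0\le h<H$. It returns $c:=c_H+\frac{400\hr}n\xi$, where $\xi\sim\Noise(\eps,\delta,\ell)$.

\begin{lemma}\label{lem:stablecenter}
Let $\hr\ge r$ be a cluster radius of $\D$, and let $n\ge\frac C\eps(\Gamma_\delta+\ell)$. For every neighbor $\D'$, the outputs of $\mathsf{StableCenter}$ on $\D$ and $\D'$ are $(\eps,\delta)$-close. With probability $\ge1-e^{-\ell}$, the output $c$ on $\D$ satisfies $\B_\star\subseteq\B(c,100\hr)$.
\end{lemma}
\begin{proof}
Since $n\ge100$, the ball $\B_\star$ contains at least $\frac34n$ points of each dataset. By Lemma~\ref{lem:contract} and induction,
\[\B_\star\subseteq\B(c_{h+1},2\hr+\rho_h/2)\subseteq\B(c_{h+1},0.7\rho_{h+1})\quad\text{for }0\le h<H,\]
and the same holds for the iterates $c'_h$ on $\D'$. In particular $\B_\star\subseteq\B(c_H,70\hr)$, and the second claim follows from Lemma~\ref{lem:noise}.

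Lemma~\ref{lem:contract} also gives $\norm{c_{h+1}-c'_{h+1}}\le\frac14\norm{c_h-c'_h}+\frac{2\rho_h}n$. As $3\rho_h=4\rho_{h+1}$ for $h<H$, induction yields $\norm{c_h-c'_h}\le\frac{4\rho_h}n$. Taking $h=H$ and applying Lemma~\ref{lem:noise} proves the first claim.
\end{proof}

Under pure DP, privacy must hold even when $\hr$ is not a cluster radius, so Algorithm~\ref{alg:back} adds noise at every step. Backtracking lets us avoid a union bound over the steps.

\begin{algorithm}[ht]
\caption{$\mathsf{BacktrackCenter}(\D,\hr,\eps,\ell)$}\label{alg:back}
\begin{algorithmic}[1]
\STATE $\eps'\gets\frac\eps{16H}$, $\ell'\gets5+\frac\ell H$; start a stack with the single entry $c_0=0$
\FOR{$4H$ iterations}
\STATE Let the stack be $(c_0,\dots,c_h)$; draw $\nu\sim\Lap(\frac1{n\eps'})$ and $\xi\sim\Noise(\eps',0,\ell')$
\IF{$h=0$ or $\frac1n|\D\cap\B(c_h,\rho_h)|+\nu\ge\frac12$}
\STATE Push $c_{h+1}\gets M_\D(c_h,\rho_h+2\hr)+\frac{3\rho_h}n\xi$
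\ELSE
\STATE Pop $c_h$
\ENDIF
\ENDFOR
\STATE {\bf Return:} a stack entry $c$, chosen by the $(\frac\eps2,0)$-DP exponential mechanism with scores $\frac1n|\D\cap\B(c,100\hr)|$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:back}
Algorithm~\ref{alg:back} is $(\eps,0)$-DP. If $\hr\ge r$ is a cluster radius and $n\ge\frac C\eps(dL+\ell)$, then with probability $\ge1-e^{-\ell}$ the ball $\B(c,100\hr)$ contains at least $\frac34n$ data points.
\end{lemma}
\begin{proof}
The loop makes at most $8H$ releases, each $(\eps',0)$-DP. Privacy follows by composition.

Call an iteration \emph{good} if $|\nu|<\frac14$ and $\norm\xi\le\frac n{30}$, and \emph{bad} otherwise. We have $(d+\ell')/\eps'=O((dL+\ell)/\eps)$. So the iterations are bad independently, each with probability at most $2e^{-\ell'}\le e^{-4-\ell/H}$. The probability of $H$ or more bad iterations is at most $2^{4H}e^{-4H-\ell}\le\frac12e^{-\ell}$. Assume there are fewer than $H$.

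Call a stack entry $c_h$ \emph{valid} if $\B_\star\subseteq\B(c_h,\rho_h)$. The entry $c_0$ is valid, and a good iteration never pops a valid entry. Suppose a good iteration pushes. Then $\B(c_h,\rho_h)$ contains more than $\frac n4$ points, so it meets $\B_\star$, and $\B_\star\subseteq\B(c_h,\rho_h+2\hr)$. Lemma~\ref{lem:contract} gives $\norm{c_{h+1}-c_\star}\le2\hr+0.6\rho_h$. The new entry is valid because $3\hr+0.6\rho_h\le\frac34\rho_h\le\rho_{h+1}$.

Thus every pop is either a bad iteration or removes an entry pushed by a bad iteration. There are fewer than $H$ pops, so the final stack has $h>2H$. Fewer than $H$ of its entries are invalid, so one of $c_H,\dots,c_{2H}$ is valid and has score at least $0.76$. By Fact~\ref{fact:mech}, the selected score is at least $\frac34$ except with probability $\frac12e^{-\ell}$.
\end{proof}

\begin{theorem}\label{thm:warm}
Let $n\ge\frac C\eps(\Gamma_\delta+\ell+\min\{dL,\log\frac L\delta\})$. There is an $(\eps,\delta)$-DP algorithm that runs in time $O(ndL)$ and returns $(c,s)$, with $s>0$, such that with probability $\ge1-e^{-\ell}$,
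\[|\D\cap\B(c,s)|\ge\tfrac34n\qquad\text{and}\qquad s\le400\max\{r,\reff\}.\]
\end{theorem}
\begin{proof}
Compute $\hr$ by Lemma~\ref{lem:radius} with parameter $\frac\eps2$, and set $s:=100\hr$. If $dL\le\log\frac L\delta$, compute $c$ by Algorithm~\ref{alg:back} with parameters $(\frac\eps2,\ell+1)$. Otherwise use $\mathsf{StableCenter}$ with parameters $(\frac\eps2,\frac\delta2,\ell+1)$. Both make $O(L)$ passes over the data. Utility follows from Lemmas~\ref{lem:radius}, \ref{lem:stablecenter} and~\ref{lem:back}.

In the first case privacy follows by composition. In the second, Lemma~\ref{lem:radius} shows that $\hr$ is a cluster radius of $\D$ except with probability $\frac\delta2$. Summing over the cluster radii of $\D$ that can be output, for any neighbor $\D'$ and event $\ev$ we get
\[
\Pr_\D[\ev]\le\frac\delta2+\sum_{\hr}\Pr_\D[\hr]\Big(e^{\eps/2}\Pr_{\D'}[\ev\mid\hr]+\frac\delta2\Big)\le e^\eps\Pr_{\D'}[\ev]+\delta.\qedhere
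\]
\end{proof}

\section{Finding Strongly Convex Slices}\label{sec:slices}

In this section we turn the ball from Theorem~\ref{thm:warm} into a cylinder with strongly convex cross-sections. A center $c$, a scale $s>0$ and a unit vector $v$ define the \emph{slices}
\[\K_t:=\{c+tv+y\ :\ y\perp v,\ \norm y\le4s\},\qquad t\in[-4s,4s].\]
We fix the constant $\lambda:=2^{-30}$.

\begin{definition}
The triple $(c,s,v)$ is a \emph{good cylinder at scale $s_0$} if $x_\star$ lies in one of its slices and $f$ is $\frac\lambda{s_0}$-strongly convex on every slice.
\end{definition}

Algorithm~\ref{alg:slices} repeatedly tries to shrink the ball by a factor of $4$ around its mean. It stops when doing so would lose too many points, and it uses those points to choose $v$.

\begin{algorithm}[ht]
\caption{$\mathsf{FindSlices}(\D,c_0,s_0,\alpha,\eps,\delta,\ell)$}\label{alg:slices}
\begin{algorithmic}[1]
\STATE $J\gets\lceil\log_4\frac4\alpha\rceil$, $(\eps',\delta',\ell')\gets(\frac\eps{4J},\frac\delta{2J},\ell+\log(5J))$
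\FOR{$j=0,\dots,J-1$}
\STATE $S_j\gets\{i:\norm{x_i-c_j}\le s_j\}$, $\ \mu_j\gets c_j+\frac1{\max\{|S_j|,n/2\}}\sum_{i\in S_j}(x_i-c_j)$
\STATE $c_{j+1}\gets\mu_j+\frac{6s_j}n\xi_j$ for $\xi_j\sim\Noise(\eps',\delta',\ell')$, $\ s_{j+1}\gets s_j/4$
\STATE $A_j\gets\{i\in S_j:\norm{x_i-c_{j+1}}>s_{j+1}\}$, $\ p_j\gets\frac1{100(j+1)^2}$, $\ \nu_j\sim\Lap(\frac1{n\eps'})$
\IF{$\frac1n|A_j|+\nu_j\ge2p_j$}
\STATE $u_i\gets\frac{x_i-c_{j+1}}{\norm{x_i-c_{j+1}}}$ for $i\in A_j$
\STATE For $a=1,\dots,\lceil\ell'\rceil$, draw $g_a\sim\mathcal N(0,I)$ and set $w_a\gets\frac1n\sum_{i\in A_j}\sign(\ip{g_a}{u_i})\,u_i$
\STATE Select $a$ by the $(\eps',0)$-DP exponential mechanism with scores $\norm{w_a}$ of sensitivity $\frac2n$
\STATE $w\gets w_a+\frac2n\xi$ for $\xi\sim\Noise(\eps',\delta',\ell')$
\STATE {\bf Return:} the triple $(c_j,s_j,w/\norm w)$
\ENDIF
\ENDFOR
\STATE {\bf Return:} the point $c_J$
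\end{algorithmic}
\end{algorithm}

The choice of $v$ rests on the following lemma, which uses random hyperplane rounding \cite{GW95}.

\begin{lemma}\label{lem:sign}
For unit vectors $u_1,\dots,u_m$, let $\phi(y):=\frac1m\sum_i\norm{P_yu_i}$ and $\bar w(g):=\frac1m\sum_i\sign(\ip g{u_i})u_i$.
\begin{enumerate}
\item If $\phi(y)\le\frac1{20}$ for some unit $y$, then $\norm{\bar w(g)}\ge\frac34$ with probability $\ge\frac34$ over $g\sim\mathcal N(0,I)$.
\item For every $g$ and all orthogonal unit vectors $v,y$, we have $\phi(y)\ge\ip{\bar w(g)}v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Negating $u_i$ changes neither $\phi$ nor, almost surely, $\bar w(g)$. So for the first claim we may assume that the angle $\theta_i$ between $u_i$ and $y$ is at most $\frac\pi2$. Then $\phi(y)$ is the average of $\sin\theta_i$. The signs of $\ip g{u_i}$ and $\ip gy$ differ with probability $\frac{\theta_i}\pi\le\frac12\sin\theta_i$. By Markov's inequality, with probability $\ge\frac34$ they differ for at most $\frac m{10}$ indices. In that case, since $\cos\theta_i\ge1-\sin\theta_i$,
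\[|\ip{\bar w(g)}y|\ge\frac1m\sum_i\cos\theta_i-\frac15\ge1-\frac1{20}-\frac15=\frac34.\]
The second claim follows from $\norm{P_yu_i}\ge|\ip{u_i}v|$.
\end{proof}

\begin{lemma}\label{lem:slices}
Algorithm~\ref{alg:slices} is $(\eps,\delta)$-DP and runs in time $O(nd(\ell+\log\frac1\alpha))$. Suppose $\B(c_0,s_0)$ contains at least $\frac34n$ data points and $n\ge\frac{C(\Gamma_\delta+\ell)}{\eps\sqrt\alpha}$. Then with probability $\ge1-e^{-\ell}$ it returns either a point $c_J$ with $f(c_J)\le f_\star+\alpha s_0$, or a good cylinder at scale $s_0$.
\end{lemma}
\begin{proof}
\emph{Privacy and time.} Condition on the earlier releases. Changing one point moves the sum in $\mu_j$ by at most $2s_j$ and its denominator by at most $1$. The quotient always has norm at most $s_j$, so $\mu_j$ has sensitivity at most $\frac{2s_j+s_j}{n/2}=\frac{6s_j}n$. The quantities $\frac1n|A_j|$ and $w_a$ have sensitivities at most $\frac1n$ and $\frac2n$. There are at most $2J+2\le4J$ releases, of which at most $J+1\le2J$ use $\delta'$. Composition gives privacy. The algorithm makes $O(J+\ell')$ passes over the data.

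\emph{Noise bounds.} We have $p_j\ge\frac1{100J^2}$, $(\Gamma_{\delta'}+\ell')/\eps'=O(J^2(\Gamma_\delta+\ell)/\eps)$, and $J^4=O(\alpha^{-1/2})$. By the assumption on $n$, except with probability $(2J+2)e^{-\ell'}$,
\[\norm{c_{j+1}-\mu_j}\le\frac{s_j}{160},\qquad|\nu_j|\le p_j,\qquad\frac2n\norm\xi\le\frac{p_j}8\]
whenever these quantities are defined, and the selected score is within $\frac{p_j}8$ of the largest. Assume this holds.

\emph{The balls keep a majority.} An iteration that does not return has $|A_j|\le3p_jn$, and the next ball contains all the points indexed by $S_j\setminus A_j$. Since $\sum_j3p_j<\frac1{20}$, every ball $\B(c_j,s_j)$ that the algorithm moves to contains at least $0.7n$ points. Hence $\mu_j$ is the mean of $\{x_i\}_{i\in S_j}$, and $\norm{x_\star-c_j}\le4s_j$ by Lemma~\ref{lem:robust}. If $c_J$ is returned, then $f(c_J)-f_\star\le4s_J\le\alpha s_0$. Otherwise a triple $(c_j,s_j,v)$ is returned, $x_\star$ lies in one of its slices, and $p:=\frac1n|A_j|\ge p_j$.

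\emph{The direction.} Define $\phi$ and $\bar w$ from $\{u_i\}_{i\in A_j}$ as in Lemma~\ref{lem:sign}, so that $w_a=p\,\bar w(g_a)$. We claim that, except with additional probability $e^{-\ell'}$,
\begin{equation}\label{eq:phi}
\phi(y)\ge\tfrac1{20}\quad\text{for every unit }y\perp v.
\end{equation}
This is immediate if $\phi(y)>\frac1{20}$ for all unit $y$. If not, the first part of Lemma~\ref{lem:sign} gives $\max_a\norm{w_a}\ge\frac34p$ except with probability $4^{-\ell'}$. The selected $a$ then has $\norm{w_a}\ge\frac58p$, and so $\ip{w_a}v\ge\norm{w_a}-2\norm{w-w_a}\ge\frac38p$. The second part of Lemma~\ref{lem:sign} gives \eqref{eq:phi}. The total failure probability is at most $(2J+3)e^{-\ell'}\le e^{-\ell}$.

\emph{Strong convexity.} Fix a unit $y\perp v$. For $i\in A_j$ we have $\norm{P_y(x_i-\mu_j)}\ge\frac{s_j}4\norm{P_yu_i}-\frac{s_j}{160}$. By \eqref{eq:phi}, the average of the left side over $A_j$ is at least $\frac{s_j}{160}$. By Cauchy--Schwarz,
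\[\frac1n\sum_{i\in S_j}\norm{P_y(x_i-\mu_j)}^2\ge p_j\Big(\frac{s_j}{160}\Big)^2.\]
Every point of every slice is within $(4\sqrt2+1)s_j\le7s_j$ of each $x_i$ with $i\in S_j$. By Lemma~\ref{lem:curv}, $f$ is strongly convex on every slice with modulus at least
\[\frac{p_j}{7^3\cdot160^2\,s_j}=\frac{4^j}{(j+1)^2}\cdot\frac1{100\cdot7^3\cdot160^2\,s_0}\ge\frac\lambda{s_0}.\qedhere\]
\end{proof}

\section{Boosting via a Search over Slices}\label{sec:boost}

In this section we minimize $f$ over a cylinder $(c,s,v)$, which we treat as public. We rescale so that $s_0=1$, and assume $s\le1$. Let
\[g(t):=\min_{z\in\K_t}f(z)-f(c),\qquad t\in[-4s,4s],\qquad g_\star:=\min_tg(t).\]
The function $g$ is convex, because it is a partial minimum of a convex function. It is $1$-Lipschitz, because $\K_{t'}=\K_t+(t'-t)v$.

Algorithm~\ref{alg:boost} minimizes $g$ from noisy evaluations, and Algorithm~\ref{alg:sgd} supplies the near-optimal point of each slice. All calls to Algorithm~\ref{alg:sgd} read from one shared \emph{stream} of $n$ points drawn with replacement from $\D$, and no position in the stream is read twice. They all use the parameters $\eps,\delta$ of Algorithm~\ref{alg:boost}. We call one iteration of the while loop a \emph{phase}. The universal constant $C_1$ is fixed in Lemma~\ref{lem:phase}.

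\begin{algorithm}[ht]
\caption{$\mathsf{SliceSGD}(t,E,\ell)$}\label{alg:sgd}
\begin{algorithmic}[1]
\STATE $z\gets c+tv$, $\ A\gets\lceil\log_4\frac{16}E\rceil$
\FOR{$a=0,\dots,A$}
\STATE $\rho\gets4\cdot2^{-a}$, $\ \gamma\gets\frac{\lambda\rho}{32}$, $\ \ell'\gets\ell+A-a$
\WHILE{$\gamma\le1$}
\STATE $m\gets\big\lceil C_1\big(\frac{\ell'}{\gamma^2}+\frac{\Gamma_\delta+\ell'}{\eps\gamma}\big)\big\rceil$, $\ \eta\gets\frac{2\rho}{\gamma m}$, $\ y_0\gets z$
\FOR{$i=0,\dots,m-1$}
\STATE Read the next stream point $x$, and set $y_{i+1}\gets\Pi_{\K_t\cap\B(y_0,\rho)}\big(y_i-\eta\frac{y_i-x}{\norm{y_i-x}}\big)$
\ENDFOR
\STATE $\bar y\gets\frac1m\sum_{i<m}y_i$, $\ z\gets\Pi_{\K_t}(\bar y+2\eta\xi)$ for $\xi\sim\Noise(\frac\eps6,\frac\delta6,\ell')$
\STATE $(\rho,\gamma,\ell')\gets(\frac\rho4,2\gamma,\ell'+1)$
\ENDWHILE
\ENDFOR
\STATE {\bf Return:} $z$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
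\caption{$\mathsf{SliceSearch}(\D,c,s,v,\alpha,\eps,\delta,\ell)$}\label{alg:boost}
\begin{algorithmic}[1]
\STATE Draw the stream $S(\D)$ of $n$ independent uniform points of $\D$
\STATE $I_0\gets[-4s,4s]$, $\ N\gets\lceil\log_2\frac8\alpha\rceil$
\FOR{$k=0,\dots,N$}
\STATE $E_k\gets8\cdot2^{-k}$, $\ \ell_k\gets\ell+N-k+7$, $\ \eps_k\gets\frac\eps{260(N-k+1)^2}$, $\ h\gets\frac{|I_k|}{64}$
\FOR{each of the $65$ grid points $t=\min I_k+ih$, $0\le i\le64$}
\STATE $z_t\gets\mathsf{SliceSGD}(t,\frac{E_k}{64},\ell_k)$
\STATE $\hat g(t)\gets f(z_t)-f(c)+\nu$ for $\nu\sim\Lap(\frac{12}{n\eps_k})$
\ENDFOR
\STATE $G\gets\{\text{grid points }t:\hat g(t)\le\min\hat g+\frac{E_k}4\}$, $\ I_{k+1}\gets[\min G-h,\max G+h]\cap I_k$
\ENDFOR
\STATE {\bf Return:} the point $z_t$ of round $N$ with the smallest $\hat g(t)$
\end{algorithmic}
\end{algorithm}

For the analysis of Algorithm~\ref{alg:boost} we assume, with $C$ large in terms of $C_1$, that
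\begin{equation}\label{eq:nboost}
n\ge\frac C\eps\Big(\frac{\Gamma_\delta}{\sqrt\alpha}+\frac\ell\alpha\Big).
\end{equation}
We first check that the stream is long enough.

\begin{lemma}\label{lem:count}
Algorithm~\ref{alg:boost} reads at most $n$ stream points, and runs in time $O(nd\log\frac2\alpha)$.
\end{lemma}
\begin{proof}
Within the while loop $\gamma$ doubles and $\ell'$ increases by one, so the sum of the values of $m$ is within a constant factor of the first. Stage $a$ of Algorithm~\ref{alg:sgd} therefore reads $O\big((A-a+1)(4^a\ell+2^a\frac{\Gamma_\delta+\ell}\eps)\big)$ points. Summing over $a$, one call reads $O(\frac\ell E+\frac{\Gamma_\delta+\ell}{\eps\sqrt E})$ points. In round $k=N-b$ we have $E_k\ge2^{b-1}\alpha$ and $\ell_k\le(b+8)\ell$. The total is
\[O\Big(\sum_{b\ge0}(b+8)\Big(\frac\ell{2^b\alpha}+\frac{\Gamma_\delta+\ell}{\eps\sqrt{2^b\alpha}}\Big)\Big)=O\Big(\frac\ell\alpha+\frac{\Gamma_\delta+\ell}{\eps\sqrt\alpha}\Big),\]
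which is at most $n$ by \eqref{eq:nboost}.

The set $\K_t\cap\B(y_0,\rho)$ is an intersection of two balls inside a hyperplane. To project onto it, first project onto the hyperplane, and then solve a planar problem in the affine span of that point and the two centers. So each SGD step takes $O(d)$ time. The remaining cost is $O(N)$ evaluations of $f$.
\end{proof}

\subsection{Privacy of Algorithm~\ref{alg:boost}}

We use the approximate contraction property from Lemma 11 of \cite{KLTY25}, and include its short proof.

\begin{lemma}\label{lem:stable}
Fix the slice and the starting point $y_0$ of a phase. Changing one of the stream points read in the phase moves $\bar y$ by at most $2\eta$.
\end{lemma}
\begin{proof}
The two runs agree until the changed point is read, and are within $2\eta$ just afterwards. Consider a later step with common point $x$. Write the two iterates as $x+au$ and $x+a'u'$, with $a,a'\ge0$, where the unit vectors $u,u'$ are the subgradients used. Then
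\[\norm{au-a'u'}^2-\norm{(a-\eta)u-(a'-\eta)u'}^2=2\eta(a+a'-\eta)(1-\ip u{u'}).\]
If $a+a'\ge\eta$, the gradient step does not increase the distance. Otherwise both new points are within $\eta$ of $x$. Projection is $1$-Lipschitz, so all corresponding iterates, and their averages, are within $2\eta$.
\end{proof}

\begin{lemma}\label{lem:boostpriv}
For every triple $(c,s,v)$ with $s\le1$, Algorithm~\ref{alg:boost} is $(\eps,\delta)$-DP.
\end{lemma}
\begin{proof}
Let $\mathcal B(\D,S)$ denote the algorithm run with an arbitrary stream $S$, so that $\D$ is used only to compute $\hat g$.

Fix $S$. Every $z_t$ satisfies $\norm{z_t-c}\le4\sqrt2<6$, so $f(z_t)-f(c)$ has sensitivity at most $\frac{12}n$. Since $65\sum_k\eps_k\le\frac\eps2$, the map $\mathcal B(\cdot,S)$ is $(\frac\eps2,0)$-DP.

Now fix $\D$. The phase lengths do not depend on the data, so each stream position belongs to at most one phase, which is determined in advance. Changing that position does not affect the earlier computation. By Lemmas~\ref{lem:stable} and~\ref{lem:noise}, the two outputs $z$ of that phase are $(\frac\eps6,\frac\delta6)$-close. The later computation depends on the changed point only through $z$. Hence $\mathcal B(\D,\cdot)$ is $(\frac\eps6,\frac\delta6)$-DP.

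For neighbors $\D,\D'$, these two facts and Lemma~\ref{lem:resample} give
\[\Pr[\mathcal B(\D,S(\D))\in\ev]\le e^{\eps/2}\Pr[\mathcal B(\D',S(\D))\in\ev]\le e^\eps\Big(\Pr[\mathcal B(\D',S(\D'))\in\ev]+\frac\delta3\Big).\]
The claim follows since $e^\eps\le3$.
\end{proof}

\subsection{Utility of Algorithm~\ref{alg:boost}}

We analyze one phase, then one slice, and then the search.

\begin{lemma}\label{lem:phase}
Let $C_1$ be a sufficiently large universal constant. Condition on the history before a phase with parameters $(\rho,\gamma,\ell')$, and fix $u\in\K_t\cap\B(y_0,\rho)$. With probability $\ge1-2e^{-\ell'}$, the phase ends with $f(\bar y)\le f(u)+\gamma\rho$ and $\norm{z-\bar y}\le\frac\rho4$.
\end{lemma}
\begin{proof}
Let $q_i$ be the unit vector used in step $i$. Stream points are independent and uniform, so its conditional expectation $\bar q_i$ is a subgradient of $f$ at $y_i$. We have $\norm{y_{i+1}-u}^2\le\norm{y_i-u}^2-2\eta\ip{q_i}{y_i-u}+\eta^2$. The martingale differences $\ip{\bar q_i-q_i}{y_i-u}$ are bounded by $4\rho$. Summing over $i$ and using convexity and Fact~\ref{fact:azuma}, with probability $\ge1-e^{-\ell'}$,
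\[f(\bar y)-f(u)\le\frac1m\sum_{i<m}\ip{\bar q_i}{y_i-u}\le\frac{\rho^2}{2\eta m}+\frac\eta2+4\rho\sqrt{\frac{2\ell'}m}\le\gamma\rho\Big(\frac14+\frac1{C_1}+\frac{4\sqrt2}{\sqrt{C_1}}\Big).\]
By Lemma~\ref{lem:noise}, with probability $\ge1-e^{-\ell'}$ we also have $\norm{z-\bar y}\le2\eta\norm\xi=O(\frac\rho{\gamma m}\cdot\frac{\Gamma_\delta+\ell'}\eps)=O(\frac\rho{C_1})$.
\end{proof}

\begin{lemma}\label{lem:slicesgd}
Let $E\in(0,1]$, and suppose $f$ is $\lambda$-strongly convex on $\K_t$. Conditioned on any earlier history, $\mathsf{SliceSGD}(t,E,\ell)$ returns $z\in\K_t$ with $f(z)\le\min_{\K_t}f+E$, with probability $\ge1-6e^{-\ell}$.
\end{lemma}
\begin{proof}
Let $z^\star$ minimize $f$ on $\K_t$. Let $\rho_a=4\cdot2^{-a}$ and $\gamma_a=\lambda\rho_a/32$ be the initial parameters of stage $a$. We show by induction that stage $a$ starts within $\rho_a$ of $z^\star$. This holds for $a=0$ because $s\le1$.

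Phase $j=0,1,\dots$ of stage $a$ has parameters $(4^{-j}\rho_a,\ 2^j\gamma_a,\ \ell+A-a+j)$. Apply Lemma~\ref{lem:phase} to phase $0$ with $u=z^\star$. Apply it to each later phase with $u$ equal to the preceding phase's average $\bar y$, which is allowed by the second conclusion of that lemma. Since $\gamma_a$ is a power of $2$, the last phase has $\gamma=1$ and $\rho=\gamma_a^2\rho_a$. Summing the errors and using that $f$ is $1$-Lipschitz, the stage ends with
\[f(z)-f(z^\star)\le\sum_{j\ge0}2^{-j}\gamma_a\rho_a+\frac{\gamma_a^2\rho_a}4\le3\gamma_a\rho_a\le\frac{\lambda\rho_a^2}8.\]
Strong convexity gives $\norm{z-z^\star}\le\rho_a/2$, which completes the induction. The final error is at most $\rho_A^2\le E$. The failure probability is at most $\sum_{a\le A}\sum_{j\ge0}2e^{-\ell-(A-a)-j}\le6e^{-\ell}$.
\end{proof}

Call an interval $I\subseteq[-4s,4s]$ \emph{$E$-flat} if it contains a minimizer of $g$ and $\{t\in I:g(t)\le g_\star+E\}$ has length at least $\frac12|I|$. This is the invariant that lets the search halve its error in each round.

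\begin{lemma}\label{lem:flat}
Suppose $I_k$ is $E_k$-flat and $|\hat g(t)-g(t)|\le\frac{E_k}{32}$ at all grid points of round $k$. Then $\min\hat g\le g_\star+\frac{E_k}{16}$, and $I_{k+1}$ is $\frac{E_k}2$-flat.
\end{lemma}
\begin{proof}
Write $E=E_k$. For $\theta\in(0,1]$, let $I(\theta):=\{t\in I_k:g(t)\le g_\star+\theta E\}$, a closed interval. By convexity it contains the image of $I(1)$ under scaling by $\theta$ about a minimizer. Hence $|I(\theta)|\ge\frac\theta2|I_k|=32\theta h$.

In particular $I(\frac1{32})$ contains a grid point, so $g_\star-\frac E{32}\le\min\hat g\le g_\star+\frac E{16}$. Every $t\in G$ then has $g(t)-g_\star\le\frac E{16}+\frac E4+\frac E{32}\le\frac E2$. By convexity, $[\min G,\max G]\subseteq I(\frac12)$.

Next, $I(\frac18)$ has length at least $4h$, so it contains at least four grid points. Each has $\hat g(t)\le g_\star+\frac{5E}{32}\le\min\hat g+\frac E4$, and so lies in $G$. It follows that $I_{k+1}\supseteq I(\frac18)$, so $I_{k+1}$ contains a minimizer. It also follows that $\max G-\min G\ge2h$, so $[\min G,\max G]$ covers at least half of $I_{k+1}$.
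\end{proof}

\begin{lemma}\label{lem:boostutil}
If $(c,s,v)$ is a good cylinder at scale $1$, then with probability $\ge1-e^{-\ell}$, Algorithm~\ref{alg:boost} returns $\hat x$ with $f(\hat x)\le f_\star+\alpha$.
\end{lemma}
\begin{proof}
In round $k=N-b$, each Laplace variable satisfies $|\nu|\le\frac{12\ell_k}{n\eps_k}=O(\frac{(b+1)^3\ell}{n\eps})$ except with probability $e^{-\ell_k}$. This bound is at most $\frac{E_k}{64}$, by \eqref{eq:nboost} and $E_k\ge2^{b-1}\alpha$. By Lemma~\ref{lem:slicesgd}, each $z_t$ has error at most $\frac{E_k}{64}$ on its slice except with probability $6e^{-\ell_k}$. The total failure probability is at most $65\cdot7\sum_{b\ge0}e^{-\ell-b-7}\le e^{-\ell}$.

Assume no failure occurs. Then $|\hat g-g|\le\frac{E_k}{32}$ on the grid of every round $k$. The interval $I_0$ is $E_0$-flat, because $g$ is $1$-Lipschitz and $|I_0|\le8$. By Lemma~\ref{lem:flat}, every $I_k$ is $E_k$-flat, and in the last round
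\[f(\hat x)-f(c)\le\min\hat g+\frac{E_N}{64}\le g_\star+E_N.\]
Finally $E_N\le\alpha$, and $g_\star=f_\star-f(c)$ because $x_\star$ lies in a slice.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $0<r\le R$, $\alpha,\eps\in(0,1]$, $\delta\in[0,\frac12]$ and $\beta\in(0,\frac12]$. With the notation \eqref{eq:params}, suppose that
\[n\ge\frac C\eps\left(\frac{\Gamma_\delta}{\sqrt\alpha}+\frac{\log(1/\beta)}\alpha+\min\Big\{dL,\ \log\frac L\delta\Big\}\right)\]
for a sufficiently large universal constant $C$. There is an $(\eps,\delta)$-DP algorithm that, on every dataset $\D\subset\B(R)$ of size $n$, returns $\hat x$ such that with probability $\ge1-\beta$,
\[f_\D(\hat x)\le f_\D(x_\star)+\frac\alpha{40}\max\{r,\reff\}.\]
Such a point is a $(1+\alpha)$-approximation whenever $r\le40f_\D(x_\star)$, and in particular whenever $r\le4\reff$. The algorithm always runs in time $O(nd\log\frac R{r\alpha\beta})$.
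\end{theorem}
\begin{proof}
Let $\ell:=\log\frac3\beta$ and $\alpha':=\frac\alpha{16000}$. We run three steps, each with privacy parameters $(\frac\eps3,\frac\delta3)$. First compute $(c_0,s_0)$ by Theorem~\ref{thm:warm}. Then run Algorithm~\ref{alg:slices} with accuracy $\alpha'$. If it returns a point, output that point. Otherwise run Algorithm~\ref{alg:boost} on the returned triple with accuracy $\alpha'$, measuring lengths in units of $s_0$.

The assumption on $n$ implies the requirements of Theorem~\ref{thm:warm}, Lemma~\ref{lem:slices} and \eqref{eq:nboost}. Privacy follows by composing Theorem~\ref{thm:warm} with Lemmas~\ref{lem:slices} and~\ref{lem:boostpriv}. By Theorem~\ref{thm:warm} and Lemmas~\ref{lem:slices} and~\ref{lem:boostutil}, with probability $\ge1-3e^{-\ell}=1-\beta$ the error is at most $\alpha's_0\le\frac\alpha{40}\max\{r,\reff\}$. The multiplicative statement follows from Lemma~\ref{lem:robust}. Using Lemma~\ref{lem:count} for the last step, the total time is $O(nd(L+\ell+\log\frac1\alpha))$.
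\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we show that each term in Theorem~\ref{thm:main} is needed. Let $\alpha_0\le\frac1{10}$ be a sufficiently small universal constant. We assume throughout that
\begin{equation}\label{eq:range}
n\ge3,\quad R\ge100r,\quad0<\alpha\le\alpha_0,\quad0<\eps\le1,\quad0<\beta\le\frac1{20},\quad0\le\delta\le\min\Big\{\beta,\Big(\frac\eps{20d}\Big)^2\Big\}.
\end{equation}
We fix an $(\eps,\delta)$-DP algorithm $\A$ on $\B(R)^n$ that returns a $(1+\alpha)$-approximation with probability $\ge1-\beta$ on every dataset with $\reff\ge r$. By \eqref{eq:group} and \eqref{eq:range}, datasets that differ in at most $k$ entries satisfy
\begin{equation}\label{eq:group2}
\Pr[\A(\D)\in\ev]\le e^{k\eps}\Big(\Pr[\A(\D')\in\ev]+\frac{\sqrt\delta}{20d}\Big).
\end{equation}

\subsection{Datasets supported on two points}

\begin{lemma}\label{lem:two}
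We have $n\ge\frac{\log(1/\beta)}{5\alpha\eps}$ and $n=\Omega(\frac1\eps\min\{dL,\log\frac1\delta\})$.
\end{lemma}
\begin{proof}
Let $k$ be the least integer with $k>\alpha n$ and $k\equiv n\pmod2$. Then $k\le\alpha n+2<0.8n$. For $a\ne b$, let $\D(a,b)$ consist of $\frac{n+k}2$ copies of $a$ and $\frac{n-k}2$ copies of $b$. For this dataset,
\[f(x)\ge\frac{n-k}{2n}\norm{a-b}+\frac kn\norm{x-a},\]
with equality at $x=a$. So $x_\star=a$ and $\reff=\norm{a-b}$. Every $(1+\alpha)$-approximation satisfies $\norm{x-a}\le\frac{\alpha n}{2k}\norm{a-b}<\frac12\norm{a-b}$.

The datasets $\D(0,re_1)$ and $\D(re_1,0)$, suitably ordered, differ in $k$ entries and have no common $(1+\alpha)$-approximation. By \eqref{eq:group2}, $0.95\le e^{k\eps}(\beta+\frac{\sqrt\beta}{20})\le0.28\sqrt\beta\,e^{k\eps}$. Thus $k\eps\ge\frac12\log\frac1\beta+1.2$, and so $\alpha n\eps\ge\frac12\log\frac1\beta-0.8\ge\frac15\log\frac1\beta$.

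For the second bound, let $U\subset\B(R-r)$ be a maximal set with pairwise distances at least $r$. Comparing volumes gives $|U|\ge(\frac Rr-1)^d\ge99$. The open balls of radius $\frac r2$ around the points of $U$ are disjoint. Fix any dataset $\D'$. For some $a\in U$, the output $\A(\D')$ lies in the ball around $a$ with probability at most $1/|U|$. Comparing with $\D(a,a+re_1)$ gives $0.95\le e^{n\eps}(|U|^{-1}+\sqrt\delta)$. With $Q:=\min\{|U|,\delta^{-1/2}\}\ge20$, this implies $e^{n\eps}\ge0.475\,Q\ge\sqrt Q$. The claim follows since $\log|U|=\Omega(dL)$.
\end{proof}

\subsection{A reduction from mean estimation}

For $d\ge3$, write $x\in\R^d$ as $(x',x'')\in\R^{d-2}\times\R^2$.

\begin{lemma}\label{lem:embed}
There is a universal $\gamma_0>0$ with the following property. Let $\D$ consist of $m$ unit vectors $(y_i,0)$ with mean $(\bar y,0)$, together with $\frac{n-m}4$ copies of each of $\pm e_{d-1},\pm e_d$. Suppose $\gamma:=\frac m{n-m}$ satisfies $\sqrt\alpha\le\gamma\le\gamma_0$. Then $\reff\ge\frac12$, and every $(1+\alpha)$-approximation $x$ satisfies
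\[\norm{x'/\gamma-\bar y}^2\le\frac{4\alpha}{\gamma^2}+O(\gamma).\]
\end{lemma}
\begin{proof}
For a unit vector $u$ and $\norm x\le\frac12$, Taylor expansion gives
\[\norm{x-u}=1-\ip xu+\tfrac12\big(\norm x^2-\ip xu^2\big)+O(\norm x^3).\]
Let $F(x):=(1+\gamma)(f(x)-1)$. Averaging over the dataset, for $\norm x\le10\gamma$ we get
\begin{equation}\label{eq:well}
F(x)=\tfrac12\norm{x'}^2+\tfrac14\norm{x''}^2-\gamma\ip{x'}{\bar y}+O(\gamma^3).
\end{equation}
Since $f_\star\le f(0)=1$, every $(1+\alpha)$-approximation has $F(x)\le\min F+2\alpha\le2\gamma^2$. On the sphere $\norm x=10\gamma$ we have $F(x)\ge15\gamma^2-O(\gamma^3)>2\gamma^2$. As $F$ is convex and $F(0)=0$, all $(1+\alpha)$-approximations lie in $\B(10\gamma)$. In particular $\norm{x_\star}\le\frac12$, so $\reff\ge\frac12$. Comparing \eqref{eq:well} at $x$ and at $(\gamma\bar y,0)$ gives $\frac12\norm{x'-\gamma\bar y}^2\le2\alpha+O(\gamma^3)$.
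\end{proof}

We combine this reduction with the fingerprinting argument of \cite{BUV14,DSS15,SU16}. We give that argument in full, so as to cover $\delta=0$ and $\delta>0$ together.

\begin{lemma}\label{lem:finger}
We have $n=\Omega(\frac{\Gamma_\delta}{\sqrt\alpha\,\eps})$.
\end{lemma}
\begin{proof}
For $d\le101$ this follows from Lemma~\ref{lem:two}. So let $q:=d-2\ge100$, and rescale so that $R=1$. Set
\[\Lambda:=\min\Big\{\frac q{100},\ \frac12\log\frac1\delta\Big\},\quad m_0:=\lfloor1000\sqrt\alpha\,n\rfloor,\quad N:=\min\Big\{m_0,\Big\lfloor\frac1{10}\sqrt{\frac q\Lambda}\Big\rfloor\Big\},\quad k:=\Big\lfloor\frac{m_0}N\Big\rfloor.\]
Lemma~\ref{lem:two} gives $n\ge\frac1{2\alpha}$, so $m_0\ge\lfloor500/\sqrt\alpha\rfloor$. Hence $\Lambda,N,k\ge1$ and $\frac{m_0}2\le Nk\le m_0$. Choose $m\in[Nk,Nk+3]$ so that $4$ divides $n-m$. For small $\alpha_0$, the ratio $\gamma=\frac m{n-m}$ lies in $[400\sqrt\alpha,4000\sqrt\alpha]$.

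\emph{The estimator.} Given $z_1,\dots,z_N\in\{\pm1\}^q$ with mean $\bar z$, form the dataset of Lemma~\ref{lem:embed} from $k$ copies of each $z_i/\sqrt q$ and $m-Nk$ copies of a fixed unit vector. Then $\norm{\bar y-\bar z/\sqrt q}\le\frac6m=O(\sqrt\alpha)$. Run $\A$ to obtain $x$, and let $M$ be the projection of $\sqrt q\,x'/\gamma$ onto $[-1,1]^q$. By Lemma~\ref{lem:embed}, if $\alpha_0$ is small enough then $\norm{M-\bar z}\le\frac{\sqrt q}{20}$ with probability $\ge1-\beta$. Therefore $\E\norm{M-\bar z}_1\le\frac q{20}+2q\beta\le\frac{3q}{20}$.

\emph{Accuracy forces correlation.} Draw $p$ uniformly from $[-1,1]^q$. Given $p$, draw all entries $z_{ij}\in\{\pm1\}$ independently with mean $p_j$. Let $T_i:=\ip M{z_i-p}$. Differentiating the likelihood gives
\[\E\Big[M_j\sum_{i\in[N]}(z_{ij}-p_j)\ \Big|\ p\Big]=(1-p_j^2)\,\frac{\partial}{\partial p_j}\E[M_j\mid p].\]
Integrating by parts in $p_j$ and summing over $j$, we obtain
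\begin{equation}\label{eq:corr}
\sum_{i\in[N]}\E T_i=2\,\E\ip Mp\ge2\Big(\E\ip{\bar z}p-\frac{3q}{20}\Big)=2\Big(\frac q3-\frac{3q}{20}\Big)\ge\frac q3.
\end{equation}

\emph{Privacy limits correlation.} Suppose $k\eps\le\Lambda$. Let $M'$ be computed with $z_i$ replaced by an independent copy given $p$. Conditioned on $p$ and $M'$, the quantity $\ip{M'}{z_i-p}$ is a sum of $q$ independent centered variables, each in an interval of length at most $2$. By Hoeffding's inequality it exceeds $t\ge0$ with probability at most $e^{-t^2/(2q)}$. The replacement changes at most $k$ entries of the dataset, so \eqref{eq:group2} gives
\[\Pr[T_i>t]\le e^{\Lambda-t^2/(2q)}+\frac1{20d}.\]
Since $T_i\le2q$, integrating this bound from $t=\sqrt{2q\Lambda}$ yields
\[\E T_i\le\sqrt{2q\Lambda}+\sqrt{\pi q/2}+\tfrac1{10}\le3\sqrt{q\Lambda}.\]
Then $\sum_i\E T_i\le3N\sqrt{q\Lambda}\le0.3q$, which contradicts \eqref{eq:corr}.

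Hence $k>\Lambda/\eps\ge1$. This forces $N<m_0$, so $N\ge\frac1{20}\sqrt{q/\Lambda}$. We conclude that $1000\sqrt\alpha\,n\ge Nk\ge\frac{\sqrt{q\Lambda}}{20\eps}=\Omega(\Gamma_\delta/\eps)$.
\end{proof}

Lemmas~\ref{lem:two} and~\ref{lem:finger} together prove the lower bound.

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:range}. Suppose an $(\eps,\delta)$-DP algorithm on $\B(R)^n$ returns a $(1+\alpha)$-approximation with probability $\ge1-\beta$ on every dataset with $\reff\ge r$. Then
\[n=\Omega\left(\frac1\eps\left(\frac{\Gamma_\delta}{\sqrt\alpha}+\frac{\log(1/\beta)}\alpha+\min\Big\{dL,\ \log\frac1\delta\Big\}\right)\right).\]
\end{theorem}

If also $\delta\le\frac1L$, then $\log\frac L\delta\le2\log\frac1\delta$, and Theorems~\ref{thm:main} and~\ref{thm:lower} agree up to a universal constant factor. In the rest of the range \eqref{eq:range}, they agree up to a constant factor and an additive $O(\frac1\eps\log\log\frac Rr)$.

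\appendix
\section{Discussion of the bounds in \cite{HSU24} and \cite{KLTY25}}\label{app:compare}

Statement numbers refer to the arXiv versions of these papers.

\paragraph{The earlier lower bound.} Theorem 5.1 of \cite{HSU24} shows that $n=\widetilde\Omega(\frac{\sqrt d}\eps)$ is necessary for every $\alpha$ below a universal constant. Its authors claim tightness in $d$ and $\eps$ only. The theorem does not give the bound $\frac{\sqrt d}{\alpha\eps}$, so it does not conflict with Theorem~\ref{thm:main}.

\paragraph{The earlier upper bound.} Theorem 4 of \cite{KLTY25} has failure probability $\beta=\delta$ and assumes $r\le4\reff$. It requires $n=\Omega\big(\frac{\sqrt d}{\alpha\eps}\log^{2.5}(\frac1\delta\log\frac d{\alpha\delta\eps})\big)$. Its proof invokes Theorem 3 of that paper, which also requires $n=\Omega(\frac1\eps\log\frac{\log(R/r)}\delta)$, so the last term of \eqref{eq:rate} is present there as well. With $\beta=\delta$, Theorem~\ref{thm:main} needs only
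\[O\left(\frac{\sqrt{d\log(1/\delta)}}{\sqrt\alpha\,\eps}+\frac{\log(1/\delta)}{\alpha\eps}+\frac{\log L}\eps\right)\]
samples, and $O(nd\log\frac R{r\alpha\delta})$ time.

\end{document}
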